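\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Min}{Min}
\newcommand{\Deck}{\mathcal D}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}
\numberwithin{equation}{section}

\title[A Short Proof of Reconstruction in Width Three]
{A Short Proof of Reconstruction for Finite Posets of Width Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Cintioli's theorem that a finite
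ordered set with at least four points and width at most three is
determined by its deck. A count of the subsets having a least element
yields three isomorphisms between cards which respect a natural partition
into antichains. A majority vote, taken on each antichain, combines them
into an isomorphism of the whole ordered sets. The only background result
is Kelly's counting lemma. The same proof reconstructs every ordered set
with at least four points, at most three maximal elements, and at most
three nonmaximal elements of each rank.
\end{abstract}

\maketitle

\section{Introduction and main theorem}
\label{sec:intro}

The reconstruction conjecture for ordered sets, modeled on the conjecture
of Kelly and Ulam for graphs, predicts that a finite order on at least
four points can be recovered from its one-point deletions. The suborders
$P-x$, for $x\in P$, are called the \emph{cards} of $P$, and the multiset
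$\Deck(P)$ of their isomorphism types is the \emph{deck}. One calls $P$
\emph{reconstructible} when $\Deck(P)$ determines $P$ up to isomorphism.
The subject is surveyed in \cite{R05}.

Kratsch and Rampon \cite{KR96} proved the conjecture in width two.
Schr\"oder studied width three in \cite{S03} and listed it as an open
problem in \cite[p.~50]{S16}. That problem was recently solved by Cintioli
\cite[Theorem~1.1]{C26}.

\begin{theorem}[Main theorem]\label{thm:main}
If $P$ is a finite ordered set of width at most three with $|P|\ge4$, and
$Q$ is a finite ordered set with $\Deck(Q)=\Deck(P)$, then $Q\cong P$.
\end{theorem}

The proof in \cite{C26} completes a long line of argument. Besides the
width-two theorem, it uses three results of Schr\"oder on width three:
reconstruction when there are two maximal elements
\cite[Theorem~7.4]{S03}, recovery of the unmarked maximal deck
\cite[Corollary~8.1]{S25}, and reconstruction from the deck together with
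the marked maximal deck \cite[Theorem~6.6]{S03}. The last two are linked
in \cite{C26} by an orbital balance criterion, which rests on a structure
theorem for automorphism groups in width three.

Our proof uses none of these results. It has two steps. First, if $P$ and
$Q$ have the same deck, we match three cards of $P$ with three cards of
$Q$ by isomorphisms that respect a partition into antichains, called
layers (Section~\ref{sec:cards}). The deleted points are a minimal point,
a maximal point, and a nonmaximal point of rank one. This step is valid in
every width. Second, when each layer has at most three points, the
layerwise majority of these three maps is an isomorphism from $P$ to $Q$
(Section~\ref{sec:majority}). If $P$ has no nonmaximal point of rank one,
it has at most six points, and a direct argument applies
(Section~\ref{sec:deck}).

The width enters only through the sizes of the layers, so we obtain a
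somewhat stronger statement.

\begin{theorem}[Small layers]\label{thm:layers}
Let $P$ be a finite ordered set with $|P|\ge4$. If $P$ has at most three
maximal elements, and at most three nonmaximal elements of each rank, then
$P$ is reconstructible.
\end{theorem}

Both steps have precedents. Lemma~\ref{lem:extremal} is essentially the
identification of a marked extremal card by Kratsch and Rampon
\cite[Corollary~6.4]{KR94}, see also \cite[Lemma~4.1]{S25}, and the device
of deleting an extremal point with smallest filter or ideal belongs to
that line of work. We reprove it by a count which also gives
Lemma~\ref{lem:interior}. The latter should be compared with
\cite[Theorem~1.2]{S25}, where all nonextremal cards of each rank are
recovered, without markings. The special behavior of classes of size at
most three underlies \cite[Lemmas~4.1 and~4.2]{C26} and, for colored
graphs, the work of Immerman and Lander \cite{IL90}. Majority operations
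are a standard way of passing from local to global solutions
\cite{BP75}. What we add is that the vote succeeds although each of the
three maps may be wrong at one point.

\section{Conventions and background results}
\label{sec:background}

This section fixes the notation and proves the counting facts that we
need about the deck.

\subsection{Conventions}
Ordered sets are finite, and subsets carry the induced order. The sets of
minimal and of maximal points of $X$ are $\Min(X)$ and $\Max(X)$. For
$x\in X$ we write
\[
 \down_Xx=\{v\in X:v\le x\},\quad \up_Xx=\{v\in X:v\ge x\},\quad
 \ell_X(x)=|\down_Xx|,\quad u_X(x)=|\up_Xx|,
\]
and call $u_X(x)$ the \emph{filter size} of $x$. The \emph{degree}
$\deg_X(x)=\ell_X(x)+u_X(x)-2$ counts the other points comparable with
$x$. A point of degree zero is \emph{isolated}. The \emph{rank} of $x$ is
the largest size of a chain lying strictly below $x$, and the
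\emph{width} of $X$ is the largest size of an antichain.

A chain $C\subseteq X$ is \emph{autonomous} if each point outside $C$ is
above all of $C$, below all of $C$, or incomparable with all of $C$. In
that case $X-x\cong X-y$ for all $x,y\in C$.

A subset is \emph{rooted} if it has a least element. The number of rooted
subsets of $X$ is
\[
 \rho(X)=\sum_{x\in X}2^{u_X(x)-1}.
\]

\subsection{Reconstruction results used}
Let $P$ and $Q$ have the same deck, and let $n=|P|=|Q|\ge4$. The first
lemma is classical; see \cite{K57} and \cite[Lemma~4.1]{KR94}.

\begin{lemma}[Kelly's lemma]\label{lem:kelly}
If $|H|<n$, then $P$ and $Q$ have equally many subsets isomorphic to $H$.
If moreover $P-z\cong Q-x$, then as many of them contain $z$ in $P$ as
contain $x$ in $Q$.
\end{lemma}
\begin{proof}
Each copy of $H$ lies in exactly $n-|H|$ cards. For the second assertion,
subtract the copies lying in $P-z$ and in $Q-x$.
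\end{proof}

When $H$ is the two-point chain, this says that
\begin{equation}\label{eq:degree}
 P-z\cong Q-x\quad\Longrightarrow\quad \deg_P(z)=\deg_Q(x).
\end{equation}

\begin{lemma}[Rooted subsets]\label{lem:rho}
We have $\rho(P)=\rho(Q)$.
\end{lemma}
\begin{proof}
Kelly's lemma accounts for the proper subsets. By symmetry, it remains to
show that if $P$ has a least element $z$, then $Q$ has a least element.
Choose $x$ with $P-z\cong Q-x$. All subsets of $P$ containing $z$ are
rooted. Since $n\ge4$, Kelly's lemma shows that all subsets of $Q$ of size
at most three containing $x$ are rooted. Hence $x$ is comparable with
every point and $\down_Qx$ is a chain. The bottom of this chain is the
least element of $Q$.
\end{proof}

\section{Layers and marked cards}
\label{sec:cards}

Equality of decks provides isomorphisms $P-z\to Q-x$, but the position of
$x$ need not resemble that of $z$. We show that, for suitable $z$, the
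point $x$ can be moved along an autonomous chain to the right position. No
bound on the width is assumed in this section.

\subsection{Moving the deleted point}

\begin{lemma}[Sliding along a chain]\label{lem:slide}
Let $X,Y$ be ordered sets with $\rho(X)=\rho(Y)$, and let $X-z\cong Y-x$,
where $z\in\Min(X)$. Put $d=u_X(z)$, and assume that $u_Y(y)\ge d$ for
every $y\in\Min(Y)$ with $y<x$. Then $\down_Yx$ is an autonomous chain of
$Y$, and its least element has filter size $d$.
\end{lemma}
\begin{proof}
Exactly $2^{d-1}$ rooted subsets of $X$ contain $z$. As
$\rho(X)-\rho(X-z)=\rho(Y)-\rho(Y-x)$, exactly $2^{d-1}$ rooted subsets of
$Y$ contain $x$. If $x$ is minimal, this gives $u_Y(x)=d$, and we are
done.

Otherwise, each minimal point $y<x$ is the least element of
$2^{u_Y(y)-2}\ge2^{d-2}$ of these subsets, and $\{x\}$ is a further one.
So there is only one such $y$, and $u_Y(y)=d$. Every rooted subset
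containing $x$ therefore lies in $\up_Yy$. But $\up_Yy$ has only $2^{d-1}$
subsets containing $x$, so all of them are rooted. Thus $\down_Yx$ is a
chain, and $x$ is comparable with every point of $\up_Yy$. Finally, if a
point outside $\down_Yx$ is comparable with some point of $\down_Yx$, then
it is above that point. It then lies in $\up_Yy$, and hence above $x$.
\end{proof}

\subsection{Three cards}
Let $X$ have no isolated points. Its \emph{layers} are
\[
 L_k(X)=\{x\in X\setminus\Max(X):x\text{ has rank }k\}\quad(k=0,1,\dots),
 \qquad L_\infty(X)=\Max(X).
\]
They are antichains partitioning $X$, and of two distinct comparable
points the smaller lies in the layer of smaller index. Note that
$L_0(X)=\Min(X)$. We put $X^+=X\setminus\Min(X)$.

\begin{definition}[Near-isomorphism]
Let $P,Q$ have no isolated points. A bijection $\phi:P\to Q$ is a
\emph{near-isomorphism at $z\in P$} if $\phi(L_k(P))=L_k(Q)$ for all
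$k\le\infty$ and $\phi$ restricts to an isomorphism $P-z\to Q-\phi(z)$. We
call $z$ its \emph{exceptional point}.
\end{definition}

In the next two lemmas, $P$ and $Q$ have the same deck, at least four
points, and no isolated points. The inverse of a near-isomorphism is a
near-isomorphism, which allows us to interchange $P$ and $Q$ in the
proofs.

\begin{lemma}[Two extremal cards]\label{lem:extremal}
There is a near-isomorphism $P\to Q$ at a point of $L_0(P)$ whose filter
size is smallest in $L_0(P)$. There is also one at a point of
$L_\infty(P)$.
\end{lemma}
\begin{proof}
Among the minimal points of $P$ and of $Q$, choose $z$ with smallest
filter size $d$, say $z\in P$. Choose $x$ with $P-z\cong Q-x$. By
Lemmas~\ref{lem:rho} and~\ref{lem:slide}, there is $y\in\Min(Q)$ with
$u_Q(y)=d$ and $Q-y\cong Q-x$. Take an isomorphism $\phi:P-z\to Q-y$ and
set $\phi(z)=y$.

Deleting $z$ changes no other filter size. A point that becomes minimal
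lies above $z$, so its filter size is less than $d$. Hence $L_0(P)-z$
consists of the minimal points of $P-z$ with filter size at least $d$. The
same description holds for $L_0(Q)-y$ in $Q-y$. Thus $\phi$ respects $L_0$
and restricts to an isomorphism $P^+\to Q^+$, so it respects the other
layers too.

The dual argument gives a bijection which is an isomorphism away from one
maximal point and maps $\Max(P)$ onto $\Max(Q)$. It restricts to an
isomorphism $P\setminus\Max(P)\to Q\setminus\Max(Q)$, and so respects all
layers.
\end{proof}

\begin{lemma}[An interior card]\label{lem:interior}
If $L_1(P)\ne\varnothing$, there is a near-isomorphism $P\to Q$ at a point
of $L_1(P)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:extremal}, $|\Min(P)|=|\Min(Q)|$ and $P^+\cong Q^+$. In
particular $\rho(P^+)=\rho(Q^+)$. Among the points of $L_1(P)$ and of
$L_1(Q)$, choose $z$ with smallest filter size $d$ and, subject to this,
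with smallest degree. Say $z\in P$, and choose $x$ with $P-z\cong Q-x$.
Since $d\ge2$, a minimal point of $Q^+$ with filter size $d$ belongs to
$L_1(Q)$. The choice of $z$ and \eqref{eq:degree} therefore give
\begin{equation}\label{eq:tie}
 y\in\Min(Q^+),\ u_Q(y)=d\quad\Longrightarrow\quad\deg_Q(y)\ge\deg_Q(x).
\end{equation}
We claim that some such $y$ lies with $x$ in an autonomous chain of $Q$.

\medskip\noindent\textbf{Case 1: $x$ is not minimal.}
Removing the minimal points from both cards gives $P^+-z\cong Q^+-x$. A
minimal point of $Q^+$ strictly below $x$ belongs to $L_1(Q)$, so its
filter size is at least $d$. By Lemma~\ref{lem:slide}, $C=\down_{Q^+}x$ is
an autonomous chain of $Q^+$ whose least element $y$ has filter size $d$.
The points $x,y$ have the same degree in $Q^+$, and every minimal point of
$Q$ below $y$ is below $x$. By \eqref{eq:tie}, they lie above the same
minimal points of $Q$. Hence $C$ is autonomous in $Q$.

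\medskip\noindent\textbf{Case 2: $x$ is minimal.}
The card $Q-x\cong P-z$ has $|\Min(P)|=|\Min(Q)|$ minimal points. So
exactly one point $y$ becomes minimal when $x$ is deleted, and
$\down_Qy=\{x,y\}$. Removing the minimal points from both cards gives
$P^+-z\cong Q^+-y$. As $y$ is minimal in $Q^+$, Lemma~\ref{lem:slide}
gives $u_Q(y)=d$, and so $\deg_Q(y)=d$. By \eqref{eq:tie}, the $d$ points
of $\up_Qy$ are the only points strictly above $x$. Hence $\{x,y\}$ is
autonomous in $Q$.

\medskip
In both cases $Q-y\cong Q-x$ with $y\in L_1(Q)$ and $u_Q(y)=d$. Take an
isomorphism $\phi:P-z\to Q-y$ and set $\phi(z)=y$. These two cards have
the same minimal and maximal points as $P$ and $Q$, respectively, so
$\phi$ respects $L_0$ and $L_\infty$. Let $M$ be what remains of $P-z$
when these two layers are removed. No point of $M$ is below $z$, so its
filter size in $P-z$ is the same as in $P$. A minimal point of $M$ either
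belongs to $L_1(P)$, or lies above $z$ and has filter size less than $d$.
Hence
\[
 L_1(P)-z=\{v\in\Min(M):u_{P-z}(v)\ge d\},
\]
and likewise for $Q$ and $y$. Thus $\phi$ respects $L_1$. It also respects
$L_2,L_3,\dots$, since these are the rank levels of $M\setminus L_1(P)$
and of its counterpart in $Q$.
\end{proof}

\section{Majority on layers of size at most three}
\label{sec:majority}

We now combine three near-isomorphisms into one isomorphism. The deck
plays no part in this section. The first lemma defines the vote on a
single layer.

\begin{lemma}[Majority of three bijections]\label{lem:vote}
Let $\phi_1,\phi_2,\phi_3:A\to A'$ be bijections, where $|A|\le3$. One of
them, $\mu$, can be chosen so that the three permutations
$\mu^{-1}\phi_i$ of $A$ are of one of the following types:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item at least two of them are the identity;
\item in some order, they are the identity and two distinct
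transpositions;
\item the first is the identity, and the others are the two $3$-cycles.
\end{enumerate}
In each case, if two of these permutations map a subset $S$ onto the same
subset $S'$, then $S=S'$.
\end{lemma}
\begin{proof}
If two of the bijections coincide, let $\mu$ be their common value.
Otherwise $|A|=3$; number $A$ and $A'$, so that each bijection has a
parity. Let $\mu$ be the one whose parity differs from that of the other
two, or $\mu=\phi_1$ if all parities agree.

Among any two of the resulting permutations, either one is the identity or
they differ by a $3$-cycle. In the latter case they agree on the image of
$S$ only if $S=\varnothing$ or $S=A$.
\end{proof}

In type (II), we call the point moved by both transpositions the
\emph{pivot}. Each of the other two points is fixed by two of the three
permutations, as is every point in type (I).

\begin{theorem}[Three cards suffice]\label{thm:three}
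Let $P,Q$ have no isolated points, and let every layer of $P$ have at most
three points. If there are near-isomorphisms
$\phi_1,\phi_2,\phi_3:P\to Q$ whose exceptional points lie in three
different layers, then $P\cong Q$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:vote} on each layer, and identify the points of $P$
and $Q$ by the resulting bijection. Then $P$ and $Q$ are two orders on one
set, with the same layers, and on each layer the $\phi_i$ are permutations
of type (I), (II) or (III). Call a pair of points \emph{bad} if it is
comparable in exactly one of $P,Q$. The layers determine the direction of
every comparability, so it suffices to show that there is no bad pair.

Suppose that there is a bad pair between the layers $A$ and $B$. From now
on we consider only pairs between these layers, and call a point
\emph{bad} if it lies in such a bad pair. For a point $v$ in one of $A,B$,
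let $N(v)$ and $N'(v)$ be the sets of points of the other layer comparable
with $v$ in $P$ and in $Q$, respectively. Thus $v$ is bad exactly when
$N(v)\ne N'(v)$.

Each layer contains at most one exceptional point. We can therefore name
the three maps $f,g,h$ so that the exceptional point of $f$ is outside
$A\cup B$, the exceptional point $x$ of $g$ is outside $B$, and the
exceptional point $y$ of $h$ is outside $A$. The situation is symmetric
under the exchange of $(A,g,x)$ with $(B,h,y)$. For $a\in A$ we have
\begin{equation}\label{eq:transport}
\begin{aligned}
 f(N(a))&=N'(f(a)),\\
 g(N(a))&=N'(g(a))&&\text{if }a\ne x,\\
 h(N(a))&=N'(h(a))&&\text{if }|N(a)|=|N'(h(a))|.
\end{aligned}
\end{equation}
The last line holds because its two sides can differ only at the point
$h(y)$.

\medskip\noindent\textbf{Step 1: the degrees agree.}
By \eqref{eq:transport}, $|N(a)|=|N'(f(a))|$ for all $a\in A$, so $|N|$
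and $|N'|$ have the same sum over $A$. Also $|N(a)|=|N'(g(a))|$ for
$a\ne x$, and hence, by summing, for all $a\in A$. So for each $j$, both
$f$ and $g$ map $\{a\in A:|N(a)|=j\}$ onto $\{a\in A:|N'(a)|=j\}$. By
Lemma~\ref{lem:vote} these two sets are equal. Thus $|N|=|N'|$ on $A$, and
this function is invariant under $f$ and $g$. Symmetrically, $|N|=|N'|$ on
$B$.

It follows that every bad point lies in at least two bad pairs. In
particular, each of $A,B$ contains at least two bad points.

\medskip\noindent\textbf{Step 2: points fixed by two maps.}
Let $a\in A$ be bad and fixed by two of the maps. By Lemma~\ref{lem:vote},
applied on $B$, these two maps cannot both send $N(a)$ onto $N'(a)$. But
each of $f,h$ does so whenever it fixes $a$, by \eqref{eq:transport} and
Step~1. Therefore
\begin{equation}\label{eq:badA}
 g(a)=a,\qquad g(N(a))\ne N'(a),\qquad\text{and hence}\quad a=x.
\end{equation}
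Symmetrically, if $b\in B$ is bad and fixed by two of the maps, then
\begin{equation}\label{eq:badB}
 h(b)=b,\qquad h(N(b))\ne N'(b),\qquad\text{and hence}\quad b=y.
\end{equation}
As $A$ and $B$ each contain two bad points, neither is of type (I).

\medskip\noindent\textbf{Step 3: type (III) is impossible.}
Suppose that $A$ is of type (III). Then $f$ and $g$ differ by a $3$-cycle
on $A$, so by Step~1 the function $|N|=|N'|$ is constant on $A$. By
\eqref{eq:transport}, $h$ is an isomorphism between the orders that $P$
and $Q$ induce on $A\cup B$. Now \eqref{eq:badB} shows that no bad point
of $B$ is fixed by two of the maps. Since $B$ has two bad points, it is of
type (III) as well. By symmetry $g$ too is an isomorphism on $A\cup B$,
and so all three maps are. But $\phi_1$ is the identity on $A\cup B$,
which contradicts the existence of a bad pair. Hence $A$, and likewise
$B$, is of type (II).

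\medskip\noindent\textbf{Step 4: the two pivots.}
Let $p$ and $q$ be the pivots of $A$ and $B$. By Steps~1 and~2, the bad
points of $A$ are exactly $p$ and $x\ne p$. Those of $B$ are exactly $q$
and $y\ne q$, and $h(y)=y$. Since $p$ lies in two bad pairs, the pair
$\{p,q\}$ is bad.

Let $a$ be the third point of $A$, and let $\sigma\in\{f,g,h\}$ be the map
acting on $A$ as the transposition $(p\;a)$. Its square is the identity on
$A\cup B$, so it interchanges the pairs $\{p,q\}$ and $\{a,\sigma(q)\}$.
Neither pair contains the exceptional point of $\sigma$, because
$x\notin\{p,a\}$ and $y\notin\{q,h(q)\}$. Writing $\sim$ for
comparability, and using in the middle that $a$ is not bad, we obtain
\[
 p\sim_Pq\iff a\sim_Q\sigma(q)\iff a\sim_P\sigma(q)\iff p\sim_Qq.
\]
So $\{p,q\}$ is not bad, a contradiction.
\end{proof}

\section{Passage to the full deck}
\label{sec:deck}

The preceding two sections cover ordered sets with at least three nonempty
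layers. We treat the case of two layers and then assemble the proof.

\begin{lemma}[Two layers]\label{lem:two}
Let $P,Q$ have the same deck, at least four points, and no isolated
points. If $P=L_0(P)\cup L_\infty(P)$ and both layers have at most three
points, then $P\cong Q$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:extremal}, we may identify the points of $P$ and $Q$ by
a near-isomorphism at a minimal point $z$ of smallest filter size. The two
orders then differ only in the sets $U,U'\subseteq L_\infty$ of strict
upper bounds of $z$ in $P$ and in $Q$. By \eqref{eq:degree}, $|U|=|U'|$.
We may assume $U\ne U'$, so that $U\setminus U'=\{p\}$ and
$U'\setminus U=\{q\}$ for some $p,q$.

Let $D_p,D_q$ be the sets of strict lower bounds of $p,q$ in the common
card $P-z$. By the dual of Lemma~\ref{lem:rho}, the sum
$\sum_v2^{\ell(v)-1}$ is the same for $P$ and $Q$. Hence
\[
 2^{|D_p|+1}+2^{|D_q|}=2^{|D_p|}+2^{|D_q|+1},
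\]
that is, $|D_p|=|D_q|$. If $D_p=D_q$, the transposition $(p\;q)$ is an
isomorphism $P\to Q$. Otherwise $L_0=\{z,a,b\}$ with $D_p=\{a\}$ and
$D_q=\{b\}$. Then $(a\;b)(p\;q)$ is an isomorphism $P\to Q$, unless a
third maximal point lies above exactly one of $a,b$.

In that event the other of $a,b$ has filter size two, so the choice of $z$
gives $U=\{p\}$ and $U'=\{q\}$. One of $P,Q$ now has connected components
of sizes $4$ and $2$, and the other has components of sizes $3$ and $3$.
Only the former contains a connected four-point subset, contrary to
Kelly's lemma.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:layers} and~\ref{thm:main}]
Let $P$ satisfy the hypotheses of Theorem~\ref{thm:layers}, and let
$\Deck(Q)=\Deck(P)$. If one of $P,Q$ has an isolated point, then by
\eqref{eq:degree} both arise from the same card by adding an isolated
point, and $P\cong Q$. So assume that neither has one. By hypothesis,
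every layer of $P$ has at most three points.

If $L_1(P)=\varnothing$, then $P$ has no point of rank two or more, so
$P=L_0(P)\cup L_\infty(P)$ and Lemma~\ref{lem:two} applies. Otherwise
Lemmas~\ref{lem:extremal} and~\ref{lem:interior} give near-isomorphisms at
points of $L_0(P)$, $L_1(P)$ and $L_\infty(P)$, and
Theorem~\ref{thm:three} gives $P\cong Q$.

Theorem~\ref{thm:main} follows, because the maximal points form an
antichain, and so do the points of any one rank.
\end{proof}

\begin{remark}[Two near-isomorphisms do not suffice]
The two six-point ordered sets at the end of the proof of
Lemma~\ref{lem:two} admit a near-isomorphism at a minimal point. Both are
self-dual, so they also admit one at a maximal point. They are not
isomorphic, so the third map in Theorem~\ref{thm:three} cannot be omitted.
\end{remark}

\section{Conclusions}
\label{sec:conclusions}

Reconstruction in width three follows from Kelly's lemma, a count of
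rooted subsets, and a vote among three maps. The argument makes no
distinction according to the width, the number of maximal elements, or the
automorphism group.

The class in Theorem~\ref{thm:layers} has unbounded width. For example,
take a long chain, give each of its points a new upper cover, and add a
greatest element. The new covers form an antichain, while each rank has at
most two points. Section~\ref{sec:cards} holds with no restriction on the
layers. Lemma~\ref{lem:vote}, however, is particular to sets of at most
three points, and we make no claim about width four.

\end{document}
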